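\documentclass[preprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Two ice streams suffice: a proof of chaotic variability under divergent and convergent coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ice streams can alternate between stagnation and surging as their bed freezes and thaws.
Simulations of three coupled boxes have shown chaos when one stream splits into two, and none when two streams merge.
Here chaos is proved for both geometries, and also for two boxes, the smallest possible number.
When a short, cold reservoir feeds a sharply surging terminus, the return map of the piecewise-smooth equations converges to an explicit circle map, governed by a width-weighted ratio $R$ of accumulation rates.
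For $R<1$ the attractor is a torus.
For $1<R<2$ there is always a stable periodic orbit, which can coexist with a horseshoe.
For $R>2$ there is always a horseshoe, and strange attractors with Sinai--Ruelle--Bowen measures occur for sets of surface temperatures of positive measure.
The results are asymptotic in the box parameters and do not rely on simulation.
\end{abstract}

\maketitle

\section{Introduction}

An ice stream resting on till can oscillate in a constant climate.
Thick ice insulates the bed, which thaws and weakens.
The resulting surge thins the ice until the bed loses heat and strengthens again \cite{macayeal}.
The box model of Robel et al.\ \cite{r13} (R13) describes both this cycle and steady streaming, and noise makes it switch irregularly between them \cite{mantelli}.
The possibility of deterministic chaos in ice streams was raised by DeGiuli and Schoof \cite{degiuli}.
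It matters for prediction, since irregular ice stream oscillations limit the predictability of collapse in simulations of the Greenland ice sheet \cite{greenland}.

Kypke, Ashwin and Ditlevsen \cite{kad} (KAD) coupled one upstream R13 box to two termini.
They found chaos numerically and attributed it to the interaction of three frequencies.
Grimstead, Ashwin and Schindler \cite{gas} corrected the volume balance and the till equation of that model.
In the resulting divergent coupling (DC) model they observed chaos, which they associated with torus breakdown and border collisions.
They also introduced a convergent coupling (CC) model, in which two tributaries share a terminus, and found no evidence of chaos there.
Both studies use three boxes, and the evidence in both is numerical.

This paper proves that the KAD, DC and CC models all have strange attractors, with three boxes and with two (Theorem~\ref{thm:srb}).
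One box cannot be chaotic, so two is optimal.
In the regime considered, the thresholds for horseshoes and for chaos of almost every orbit are found exactly (Theorem~\ref{thm:thresholds}).
The physical constants shared by the boxes may keep their published values.
The box parameters are taken to an asymptotic regime, so the theorems do not certify the particular attractors computed in Refs.~\cite{kad,gas}.

The mechanism is as follows.
A surge lowers the upstream box to the level that the terminus has at that moment.
The time needed to refill therefore records the phase of the terminus, and slow refilling magnifies differences in that phase.
Idealized threshold oscillators with a modulated level have long been known to give circle maps \cite{glass,derks}.
The passage from circle maps to strange attractors is the rank one theory of Wang and Young \cite{wy08,wy13}, who also used a long relaxation time, taken modulo a period, as the parameter \cite{wy02,wy03}.
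The work here is to derive such a map from the ice stream equations with control of three derivatives, and to verify the hypotheses of that theory down to the exact threshold.

\section{A single ice stream}
\label{sec:single}

A box has length $L$, width $W$, ice thickness $H$, accumulation rate $a$ and maximal till thickness $h$.
With $x_+=\max(x,0)$, its sliding velocity, driving stress and basal stress are
\begin{equation}
u=\frac{A_fW^4}{256H^3}(\tau_d-\tau_f)_+^3,\qquad
\tau_d=\frac{\rho_i gHD}{L},\qquad \tau_f=\tau_0\exp(-ce),
\end{equation}
where $e$ is the void ratio and $D$ is the drop in thickness along the box.
Sliding thins the ice at the rate $Q=\tilde Hu/L$, and inflow thickens it at a rate $I$.
An isolated box has $D=\tilde H=H$ and $I=0$.
The net basal heat flux is $\tau_fu+q_g-K_i(T_s-T_b)/H$, with the surface and basal temperatures $T_s,T_b$ counted positive below freezing.
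The constants are named as in Ref.~\cite{kad}.
As there, the void ratio is not capped.
All orbits used below are bounded, so a sufficiently high cap would change nothing.

Depending on the state of the till, the heat flux changes $T_b$, the unfrozen till thickness $h_{\text{till},s}$, or $e$.
The three cases can be merged into one scaled enthalpy, as in theories of glacier surging \cite{benn}:
\begin{equation}
w=\begin{cases}
-cC_ih_bT_b/(\rho_iL_fh) & \text{frozen till},\\
w_c\,h_{\text{till},s}/h & \text{partially frozen till},\\
w_c+c(e-e_c) & \text{thawed till}.
\end{cases}
\end{equation}
Here $w_c=c$ for the till equation of Ref.~\cite{kad} and $w_c=ce_c$ for that of Ref.~\cite{gas}.
Put $\tau_c=\tau_0\exp(-ce_c)$, which is about $1.4$ MPa.
As long as $\tau_d<\tau_c$, the model is exactly
\begin{subequations}\label{eq:box}
\begin{align}
\dot H&=a-Q+I, & Q&=\kappa\tilde H\,(D-s/H)_+^3,\\
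\dot w&=\frac{\Gamma sQ}{\tilde H}+\alpha\Big(1-\frac{H_*}{H}\Big)+\frac{\mu(-w)_+}{H}, & s&=S\exp(-w),
\end{align}
\end{subequations}
with
\begin{gather}
\kappa=\frac{A_f(\rho_ig)^3W^4}{256L^4},\qquad
\Gamma=\frac{cg}{L_fh},\qquad
\alpha=\frac{cq_g}{\rho_iL_fh},\nonumber\\
H_*=\frac{K_iT_s}{q_g},\qquad
\mu=\frac{K_i}{C_ih_b},\qquad
S=\frac{L\tau_c\exp(w_c)}{\rho_ig}.
\end{gather}
The box slides when $D>0$ and the yield function
\begin{equation}
\sigma=\ln(HD/s)=w+\ln(HD/S)
\end{equation}
is positive.
Because $\tau_d<\tau_c$, this can happen only on thawed till.

For an isolated box, Eq.~\eqref{eq:box} is a locally Lipschitz planar system.
By Poincar\'e--Bendixson theory its recurrent orbits are equilibria or cycles, so it is not chaotic.

Below, $A\asymp B$ means that $A/B$ stays between two positive constants in the limit being taken.
The derivative of a function $z$ along a vector field $F$ is written $Fz$, and $C^{2,1}$ means $C^2$ with Lipschitz second derivatives.

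\subsection{Stagnation}

When $Q=I=0$ the ice thickens at the rate $a$, and the equation for $w$ is linear on each side of $w=0$.
The following quantities are conserved:
\begin{align}
&w-\frac{\alpha}{a}(H-H_*\ln H) &&\text{for } w\ge0,\label{eq:warm}\\
&H^p\Big[w+\frac{\alpha(H_\dagger-H)}{a(p+1)}\Big] &&\text{for } w\le0,\label{eq:cold}
\end{align}
where $p=\mu/a$ and $H_\dagger=(1+1/p)H_*$.
The published constants give $\mu\approx3.4$ m\,yr$^{-1}$.

\subsection{Fast surges}

Write $Q=\kappa z_+^3$ with $z=\tilde H^{1/3}(D-s/H)$, which has the sign of $\sigma$.
In Eq.~\eqref{eq:box}, $Q$ multiplies the vector field $G=(-1,\Gamma s/\tilde H)$ in the $(H,w)$ plane.
For large $\kappa$ a surge follows $G$.
The next lemma, proved in Appendix~\ref{app:surge}, makes this precise and allows for the other boxes.

\begin{lemma}\label{lem:surge}
Consider
\begin{equation}\label{eq:fast}
\dot x=F(x)+QG(x)+\epsilon\psi(Q)b,\qquad Q=\kappa z(x)_+^3,
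\end{equation}
where $z$ and $G$ are smooth, $F$ is $C^{2,1}$, $b$ is a constant vector, and $\psi(Q)$ is $Q$ or $(Q-a)_+$.
Suppose an orbit of $G$ runs through $z>0$ from $x^+$ to $x^-$, both on $z=0$.
Suppose that $Fz,Gz>0$ at $x^+$ and $Fz,Gz<0$ at $x^-$.
Then, as $\kappa\to\infty$ and $\epsilon\to0$:

(i) The transit map from $z=0$ back to $z=0$ converges in $C^{2,1}$, near $x^+$, to that of $G$.
The transit takes time $O(\kappa^{-1/3})$.

(ii) The transit consists of an opening layer where $Q$ increases, a middle part where $Q\asymp\kappa$, and a closing layer where $Q$ decreases.
In both layers $|\dot Q|\asymp\kappa^{1/3}Q^{2/3}(1+Q)$.
\end{lemma}

In the applications $D=H-Y$, where $Y\ge0$ is constant along $G$, and $\tilde H$ is $D$ or $H$.
Then $G$ conserves $1/s+\Gamma\ln\tilde H$.
On $\sigma=0$ this quantity equals
\begin{equation}\label{eq:Psi}
\Psi(D)=\frac{1}{D(D+Y)}+\Gamma\ln\tilde H .
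\end{equation}
The function $\Psi$ tends to infinity as $D\to0$ and as $D\to\infty$.
It has one critical point, because $\tilde H\Psi'=\Gamma-\tilde H(H+D)/(HD)^2$ increases with $D$.
On $\sigma=0$ one has $G\sigma=HD\Psi'(D)$.
Along the orbit of $G$ that leaves $\sigma=0$ at $D^+$, one has $1/s-1/(HD)=\Psi(D^+)-\Psi(D)$.
Hence, if $\Psi'(D^+)>0$, this orbit stays in $\sigma>0$ until it reaches the unique $D^-<D^+$ with
\begin{equation}\label{eq:jump}
\Psi(D^-)=\Psi(D^+).
\end{equation}
The conditions on $G$ in Lemma~\ref{lem:surge} then hold, and only the signs of $F\sigma$ remain to be checked.

\subsection{Build-up/surge cycles and steady flow}

In this subsection the box is isolated and the term $(-w)_+$ is omitted.
In the variables $(H,s)$ the equations then do not contain $S$.
On any compact set the omission is exact once $S$ is large enough.

\begin{lemma}\label{lem:cycle}
Let $\bar H=H_*-2a/\alpha$ be positive and $\Gamma\bar H^2>2$.
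For large $\kappa$ the box has a hyperbolic attracting cycle, made of one stagnation and one surge of the kind in Lemma~\ref{lem:surge}.
Its period has a positive limit as $\kappa\to\infty$.
\end{lemma}

\begin{proof}
During stagnation $\dot\sigma=\alpha(1-\bar H/H)$.
A stagnation that begins at $H^-<\bar H$ therefore ends at the $H^+>\bar H$ with the same value of $H-\bar H\ln H$.
A limiting surge preserves $\Psi=H^{-2}+\Gamma\ln H$.
For $H^\pm=H_0\exp(\pm v)$ the two conditions become
\begin{equation}
H_0\sinh v=\bar Hv,\qquad \frac{\sinh 2v\,\sinh^2v}{v^3}=\Gamma\bar H^2 .
\end{equation}
The last fraction increases from $2$ to $\infty$, so there is one solution with $v>0$.

The same conditions say that $\bar H$ is the logarithmic mean of $H^\pm$, and that $\Gamma/2$ is the logarithmic mean of $(H^\pm)^{-2}$.
A mean lies between its arguments, which gives the signs required in Lemma~\ref{lem:surge}.
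The multiplier of the limiting return map is
\begin{equation}
\frac{\Gamma/2-(H^+)^{-2}}{(H^-)^{-2}-\Gamma/2}\cdot\frac{\bar H-H^-}{H^+-\bar H}.
\end{equation}
Each factor lies in $(0,1)$, since the logarithmic mean is less than the arithmetic mean.
By Lemma~\ref{lem:surge} the attracting fixed point persists for large $\kappa$, and the period tends to $(H^+-H^-)/a$.
\end{proof}

The hypothesis is mild: the second box of Ref.~\cite{kad} has $\Gamma\bar H^2\approx64$ at $T_s=15$.

A box can also be placed in stable steady flow.
Choose any $H>0$, put $s=H^2/5$, and choose $a$ and $H_*$ so that $\dot H=\dot w=0$.
At this point $\partial_HQ$, $\partial_wQ$ and $\partial_H\dot w$ are positive, and $\partial_w\dot w<0$ because $s<H^2/4$.
The Jacobian thus has negative trace and positive determinant.

\section{Coupled ice stream models}
\label{sec:coupled}

Throughout, B1 is an upstream box, called the \emph{reservoir}, and B2 is a terminus.
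The box B3 is a second terminus in the divergent models and a second tributary in the convergent model.
(For CC this interchanges the labels 2 and 3 of Ref.~\cite{gas}.)
The reservoir has $D_1=H_1-Y$, with $Y$ given in Table~\ref{tab:models}.
The two-box models are obtained by deleting B3 and setting $W_3=0$.

\begin{table}[ht]
\caption{\label{tab:models} The couplings of Refs.~\cite{kad,gas}.
In CC, $D_3=H_3-(W_3/W_2)H_2$.
All other quantities are as for an isolated box.}
\begin{ruledtabular}
\begin{tabular}{lllll}
Model & Widths & $Y$ & $\tilde H_1$ & Inflow\\
KAD & $W_1=W_2+W_3$ & $(W_2H_2+W_3H_3)/W_1$ & $D_1$ & $I_j=L_1(Q_1-a_1)_+/L_j$, $j=2,3$\\
DC & $W_1=W_2+W_3$ & $(W_2H_2+W_3H_3)/W_1$ & $H_1$ & $I_j=L_1Q_1/L_j$, $j=2,3$\\
CC & $W_2=W_1+W_3$ & $W_1H_2/W_2$ & $H_1$ & $I_2=\sum_{j=1,3}W_jL_jQ_j/(W_2L_2)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The boxes other than the reservoir form the \emph{host}, with state $Z=(H_j,s_j)_{j\ge2}$.
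Multiply all widths, and all lengths except $L_1$, by a factor $\Lambda$.
Then $\kappa_1\propto\Lambda^4$, the other $\kappa_j$ are unchanged, and $S_j\propto\Lambda$ for $j\ge2$.
For $Z$ in a compact set and $\Lambda$ large, the host has thawed till and $\tau_d<\tau_c$, and it obeys
\begin{equation}\label{eq:host}
\dot Z=V(Z)+\Lambda^{-1}\psi(Q_1)b .
\end{equation}
The field $V$ is $C^{2,1}$, the vector $b$ is constant, and neither depends on $\Lambda$.
The flow of $V$ is denoted by $\varphi_t$.

A \emph{regular cycle} is a hyperbolic attracting periodic orbit $\gamma$ of $V$ that meets the yield surfaces $\sigma_j=0$ only transversally.
Given one, of period $P$, fix any $h_1$ and any $a_1<\mu$, so that $p=\mu/a_1>1$.
For an integer $n$ and $\omega\in[-P,P]$, choose the length and surface temperature of the reservoir by
\begin{equation}\label{eq:regime}
X=a_1nP,\qquad L_1=\frac{2\rho_igX^2}{\tau_c},\qquad H_{\dagger,1}=X+a_1(\omega-t_0),
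\end{equation}
where $t_0=(p+1)(w_c+\ln2)/\alpha_1$.
For fixed $n$, the parameter $\omega$ is an affine function of $T_{s,1}$.
A statement holds \emph{in the reservoir regime} if it holds for all sufficiently large $n$ and, given $n$, all sufficiently large $\Lambda$.
Physically, the reservoir is much colder and much shorter than the terminus.

The main example is the \emph{sawtooth host}, in which B2 follows the cycle of Lemma~\ref{lem:cycle} and B3, if present, is in stable steady flow.
In the divergent models $V$ does not couple these boxes, so this is a regular cycle for any ratio of widths.

In the three-box CC model put $\delta=W_3/W_2$, and let $\delta$ vary with $W_3/L_3$ fixed.
The field $V$ is defined at $\delta=0$, where B2 and B3 decouple, and the sawtooth host refers to this value.
For this host the reservoir regime includes one more step: after $n$ and before $\Lambda$, any sufficiently small $\delta>0$ is chosen.

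\section{Reduction to a circle map}

Near a regular cycle there is an asymptotic phase $\Theta$, with $\Theta(\gamma(\theta))=\theta$, such that
\begin{equation}\label{eq:phase}
\varphi_{nP+t}(Z)\to\gamma(\Theta(Z)+t)\quad\text{in } C^3 \text{ as } n\to\infty,
\end{equation}
for bounded $t$ (Appendix~\ref{app:smooth}).

The Poincar\'e section is taken at the onset of reservoir surges, $\sigma_1=0$.
Its coordinates are $Z$ and $\xi=H_1-X-a_1\omega$.
Let $M$ be a small closed tubular neighbourhood of the circle $\{\xi=0,\ Z\in\gamma\}$.
It has $C^3$ coordinates $(\theta,y)$, with $\theta$ taken modulo $P$ and $y$ in a ball, in which the circle is $y=0$.
Let $\cF_\omega$ be the map from one onset to the next.

\begin{proposition}\label{prop:map}
Suppose the host has a regular cycle.
There is a constant $K_0$ such that, for each $\varepsilon>0$, the following hold in the reservoir regime.
The map $\cF_\omega$ embeds $M$ in its interior and is $C^3$ jointly in the state and $\omega$.
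It is within $\varepsilon$, in that $C^3$ norm, of $(\theta,y)\mapsto(\hat f_\omega,0)$, where
\begin{equation}\label{eq:limit}
\hat f_\omega=\Theta(Z)+\omega-Y(Z)/a_1 .
\end{equation}
The ratio of any two values of $|\det D\cF_\omega|$ on $M$ is at most $K_0$.
These statements survive a sufficiently small change of parameters made after choosing $n$ and before choosing $\Lambda$.
\end{proposition}

\begin{proof}
The index 1 is dropped.
In Steps 1--5 the surge is replaced by the instantaneous jump \eqref{eq:jump}, which leaves $Z$ unchanged, and $n\to\infty$.
Limits are in $C^3$ as functions of $(\xi,Z,\omega)$.
By Eq.~\eqref{eq:regime}, $S=2X^2\exp(w_c)$ and $\tau_d/\tau_c=HD/(2X^2)$.
All orbits below have $H\le X+O(1)$, so $\tau_d<\tau_c$.

\emph{Step 1: the surge.}
At onset $D^+=X+O(1)$.
Thus $\Psi'(D^+)\asymp1/X$ and $\Psi(D^+)-E\to0$, where $E=\Gamma\ln X$.
Substitute $D=1/(rE)$ in Eq.~\eqref{eq:Psi}.
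Then $\Psi(D)/E\to r/Y$, with all derivatives, on compact sets of positive $r$ and $Y$.
The implicit function theorem solves Eq.~\eqref{eq:jump} with $r\to Y$.
Hence
\begin{equation}\label{eq:drawdown}
D^-\asymp1/\ln X,\qquad -\Psi'(D^-)\asymp(\ln X)^2,\qquad H^-=Y+D^-\to Y .
\end{equation}
The field $F$ obtained by setting $Q=0$ satisfies, for $w>0$,
\begin{equation}\label{eq:Fsigma}
F\sigma=\alpha\Big(1-\frac{H_*}{H}\Big)+\frac aH+\frac{a-VY}{D}.
\end{equation}
At onset this tends to $\alpha/(p+1)>0$.
At shutdown the first term is negative and of order $X$, and the others are $O(\ln X)$.
The signs required in Lemma~\ref{lem:surge} therefore hold.

\emph{Step 2: refreezing.}
At shutdown $w^-=\ln[S/(H^-D^-)]$, whose $C^3$ norm is $O(\ln X)$.
By Eq.~\eqref{eq:warm}, a time $t$ later
\begin{equation}
w=w^-+\alpha t-\frac{\alpha H_*}{a}\ln\Big(1+\frac{at}{H^-}\Big).
\end{equation}
Divide by $H_*\asymp X$ and apply the implicit function theorem.
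The till freezes through after a time $O(\ln X/X)$, at a thickness $H_f\to Y$.
Meanwhile $D$ changes by $O(\ln X/X)$, which is much less than $D^-$.
Expression \eqref{eq:Fsigma} thus stays negative, and sliding does not restart.

\emph{Step 3: frozen build-up.}
There is no sliding while $w<0$.
By Eq.~\eqref{eq:cold}, this lasts until the thickness $H_t>H_*$ with $H_t^p(H_\dagger-H_t)=H_f^p(H_\dagger-H_f)$.
For $\zeta=H_\dagger-H_t$ this reads
\begin{equation}
\zeta\,(1-\zeta/H_\dagger)^p=H_f^p\,(H_\dagger-H_f)\,H_\dagger^{-p}.
\end{equation}
The right side tends to zero because $p>1$.
The implicit function theorem gives $\zeta\to0$.

\emph{Step 4: thawing.}
A bounded time $t$ after $H_t$ is reached, the time since shutdown is $nP+O(1)$.
By Eq.~\eqref{eq:phase}, the current value of $Y$ is bounded in $C^3$.
Therefore
\begin{equation}
\sigma=w+\ln(HD/S)\to\frac{\alpha t}{p+1}-w_c-\ln2 ,
\end{equation}
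and the next onset occurs at $t\to t_0$.
Its thickness is $H'=X+a\omega+\xi'$ with $\xi'\to0$.
Since $\dot H=a$ throughout stagnation, the return time is
\begin{equation}
T=\frac{H'-H^-}{a}=nP+\omega-\frac{Y(Z)}{a}+o(1).
\end{equation}
The new host state is $\varphi_T(Z)$, and Eq.~\eqref{eq:phase} gives the limit \eqref{eq:limit}.

\emph{Step 5: the determinant.}
The jump has determinant $\Psi'(D^+)/\Psi'(D^-)$.
During stagnation the divergence of the field is $\operatorname{div}V$, with an extra term $-\mu/H$ while $w<0$.
Since $\partial_w\sigma=1$, the volume flux through $\sigma=0$ is $|F\sigma|\,dH\,dZ$.
By Liouville's formula, the determinant of the whole return map has modulus
\begin{equation}
\left|\frac{\Psi'(D^+)}{\Psi'(D^-)}\right|\,
\frac{|F\sigma|_{\text{shutdown}}}{|F\sigma|_{\text{next onset}}}\,
\Big(\frac{H_f}{H_t}\Big)^{p}\,\det D\varphi_T(Z).
\end{equation}
Uniformly on $M$, the first three factors are $\asymp X^{-1}(\ln X)^{-2}$, $X$ and $X^{-p}$.
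The last is $\asymp\exp[n\int_0^P\operatorname{div}V(\gamma)\,dt]$, because $\operatorname{div}V$ is Lipschitz and orbits approach $\gamma$ exponentially.
The ratio of determinants is thus bounded independently of $n$.

\emph{Step 6: surges of finite duration.}
Fix a large $n$.
The map of Steps 1--5 is $C^3$ in the parameters as well (Appendix~\ref{app:smooth}), and all sign conditions are strict.
A small change of parameters therefore preserves the estimates.
During a reservoir surge the full system has the form \eqref{eq:fast}, with $x=(H,w,Z,\omega)$, $\kappa\propto\Lambda^4$ and $\epsilon=1/\Lambda$.
During stagnation it does not depend on $\Lambda$.
By Lemma~\ref{lem:surge} and compactness, $\cF_\omega$ converges in $C^{2,1}$ to the map of Steps 1--5 as $\Lambda\to\infty$.
Appendix~\ref{app:smooth} shows that $\cF_\omega$ is $C^3$, so the convergence is in $C^3$.
In particular the two determinants eventually agree within a factor of two.
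Finally, $\cF_\omega$ is injective because it is a first return map of a Lipschitz flow.
\end{proof}

On $y=0$ the limit is the circle map
\begin{equation}\label{eq:circle}
f_\omega(\theta)=\theta+\omega-Y(\gamma(\theta))/a_1 \pmod P .
\end{equation}
For the sawtooth host put $\nu=\partial Y/\partial H_2$.
This is $W_2/W_1$ in the divergent models, and $1$ for two boxes or for CC at $\delta=0$.
Then
\begin{equation}\label{eq:slope}
f_\omega'(\theta)=1-R+R\,\frac{Q_2(\theta)}{a_2},\qquad R=\frac{\nu a_2}{a_1}.
\end{equation}
While the terminus is stagnant, which is most of the time, the slope is exactly $1-R$.

\section{Chaotic variability}

A Sinai--Ruelle--Bowen (SRB) measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.
The model is said here to have a \emph{strange attractor} if:
\begin{itemize}
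\item[(S1)] $\cF_\omega$ has an ergodic SRB measure, which gives the time averages of a set of initial states of positive volume;
\item[(S2)] $\limsup_{l\to\infty}l^{-1}\ln\|D\cF_\omega^l(x)\|>0$ for Lebesgue almost every $x\in M$.
\end{itemize}
Return times are bounded above and below, so both properties carry over to the flow.

\begin{theorem}\label{thm:srb}
Consider the KAD, DC or CC model, with two or three boxes and $a_1<\mu$.
In the reservoir regime there is a strange attractor for a set of $T_{s,1}$ of positive Lebesgue measure, in each of the following cases.

(a) The host is the sawtooth host, $\kappa_2$ is sufficiently large for a given compact interval $\mathcal R\subset(2,\infty)$, and $R$ is any point of $\mathcal R$, with at most one exception.
There is no exception in the divergent three-box models.

(b) The host has any regular cycle along which $Y$ has only nondegenerate critical points, and $a_1$ is sufficiently small.
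\end{theorem}

In the two-box and divergent models the condition on $Y$ in (b) is automatic.
Indeed, a hyperbolic cycle of uncoupled boxes has only one oscillating box, say B2.
Where $\dot H_2=0$ one has $Q_2>0$ and $\dot w_2\ne0$, so $\ddot H_2=-(\partial_wQ_2)\dot w_2\neq0$.

\subsection{The rank one criterion}

The following result is used.
Let $M$ be a circle times a ball of any dimension, and let $\hat f_\omega$ be a $C^3$ family of maps from $M$ to the circle.
Put $f_\omega=\hat f_\omega(\cdot,0)$.
At an interior parameter $\omega_*$, let $f=f_{\omega_*}$ have critical set $C$, with $d$-neighbourhood $C_d$.
Assume that, for some $d,\lambda_0>0$:
\begin{itemize}
\item[(W1)] If $\theta,\dots,f^{l-1}\theta\notin C_d$, then $|(f^l)'(\theta)|\ge\exp(\lambda_0l)$ whenever $l$ exceeds a fixed bound or $f^l\theta\in C_d$.
\item[(W2)] On $C_d$, $f''\ne0$.
The orbits of the critical values avoid $C_{2d}$.
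Each $\theta\in C_d\setminus C$ has a $q\ge1$ such that $f^j\theta\notin C_d$ for $0<j<q$ and $|(f^q)'(\theta)|\ge\exp(\lambda_0q/3)$.
\item[(W3)] As $\omega$ passes $\omega_*$, each critical value moves at a different velocity from the point that keeps its original itinerary.
\item[(W4)] The differential of $\hat f_{\omega_*}$ does not vanish on $C\times\{0\}$.
\end{itemize}
Consider a $C^3$ family of embeddings of $M$ whose determinant ratio is at most a given $K_0$.
If it is sufficiently $C^3$-close to $(\hat f_\omega,0)$, then for a set of $\omega$ of positive measure it has an ergodic SRB measure \cite{wy08} and satisfies (S2) \cite{wy13}.
Expositions are given in Refs.~\cite{ottstenlund,wangott}.

Maps close to $(\hat f_\omega,0)$ contract two-dimensional areas, so all exponents but the first are negative.
The rest of (S1) then follows from Ref.~\cite{pughshub}.
By Proposition~\ref{prop:map}, it remains to check (W1)--(W4).

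\subsection{Orbits that avoid the surge}

Let $\|\theta\|$ be the distance from $\theta$ to the integers.
For $\beta>1$ define $g_\omega(\theta)=\omega-\beta\theta \pmod 1$ on $0<\theta<1$.

\begin{lemma}\label{lem:avoid}
For $\beta$ in a compact subset of $(1,\infty)$ there is a common $\eta>0$ with the following property.
For any $v_1,v_2$ there is an $\omega$ such that $\|g_\omega^j(\omega+v_i)\|\ge\eta$ for $i=1,2$ and all $j\ge0$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat $\beta$ near a given $\beta_0$.
On any interval where the earlier iterates avoid $0$, the function $\theta_{ij}(\omega)=g_\omega^j(\omega+v_i)$ is affine.
Its slope $m_j=\sum_{l=0}^j(-\beta)^l$ satisfies
\begin{equation}\label{eq:mj}
\frac{\beta-1}{\beta+1}\,\beta^j\le|m_j|\le\beta^j .
\end{equation}
Fix $N$ with $\beta_0^N>6$.
Choose $\omega_0$ so that, for $\beta=\beta_0$, the first $N$ iterates of the endpoints $0^+$ and $1^-$ differ from $0$.
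As the slopes are nonzero, this excludes only finitely many values modulo 1.
By continuity there is $\rho\in(0,1/4)$ such that, whenever $|\omega-\omega_0|\le\rho$ and $|\beta-\beta_0|\le\rho$, one has $\beta^N>6$ and
\begin{equation}\label{eq:noreturn}
0<\|\theta\|\le\rho\quad\Longrightarrow\quad\|g_\omega^j\theta\|>\rho\quad(1\le j\le N).
\end{equation}
Put $\ell=\rho\beta^{-N}/2$ and take $\eta\le\ell(\beta-1)/[18(\beta+1)]$.

We construct nested closed intervals $\Omega_l$, of length $\ell\beta^{-lN}$, on which $\|\theta_{ij}\|\ge\eta$ for all $j<lN$.
Let $\Omega_0$ be centred at $\omega_0$.
Given $\Omega_l$, go through $j=lN,\dots,lN+N-1$ and $i=1,2$ in turn.
The image of the current interval under $\theta_{ij}$ has length at most $\rho/2$.
If it meets $\|\theta\|<\eta$, delete the offending subinterval and keep the longer remaining piece.
By Eq.~\eqref{eq:mj} the deleted length is at most $|\Omega_l|/9$.

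After such a cut $0<\|\theta_{ij}\|\le\rho$, so by Eq.~\eqref{eq:noreturn} orbit $i$ needs no further cut in this round.
There are thus at most two cuts.
They leave at least $4/9$, and then at least $1/6$, of $\Omega_l$.
Since $\beta^{-N}<1/6$, there is room for $\Omega_{l+1}$.
The common point of the $\Omega_l$ is the required $\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:srb}}

For (a), put $\beta=R-1>1$ and $k=\kappa_2^{1/3}$, and rescale time so that $P=1$.
Constants below are uniform in large $k$ and in $R\in\mathcal R$.
The terminus surge occupies an arc of length $O(1/k)$.
Place $\theta=0$ in it, so that for large $k$ it lies within $\|\theta\|<\eta/2$.
Outside this arc $f_\omega=g_\omega$, after a shift of $\omega$.

By Eq.~\eqref{eq:slope}, the critical points are where $Q_2=Q_c=\beta a_2/R$, and
\begin{equation}
U=\{|f_\omega'|<\beta\}=\{0<Q_2<2Q_c\}.
\end{equation}
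By Lemma~\ref{lem:surge}(ii), $U$ consists of two arcs.
On each of them $f_\omega'$ is monotone and has one zero, which does not depend on $\omega$.
The critical values therefore have the form $\omega+v_i$.
Take $\omega_*$ from Lemma~\ref{lem:avoid}.

\emph{Conditions (W1) and (W2).}
Where $Q_c/2\le Q_2\le3Q_c/2$, Lemma~\ref{lem:surge}(ii) gives $|f''|\asymp k$.
Choose $d\asymp1/k$ so that $C_d$ lies in this region.
For large $k$ the orbits of the critical values avoid $C_{2d}$.

Let $\theta\in U\setminus C$, let $\theta_c$ be the critical point in the same arc, and put $\Delta=|f(\theta)-f(\theta_c)|$.
The arc has length $O(1/k)$ and $f'$ is monotone on it.
Hence $|f'(\theta)|\ge c_1k|\theta-\theta_c|$ for a constant $c_1>0$, and $0<\Delta\le|f'(\theta)|\,|\theta-\theta_c|$.
It follows that
\begin{equation}
|f'(\theta)|^2\ge c_1k\Delta .
\end{equation}
Let $q$ be the least positive integer with $\beta^{q-1}\Delta\ge\eta/2$.
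For $0<j<q$, the point $f^j\theta$ is at distance $\beta^{j-1}\Delta<\eta/2$ from $f^j\theta_c$, and so lies in the stagnant arc.
For large $k$,
\begin{equation}\label{eq:recover}
|(f^q)'(\theta)|=\beta^{q-1}|f'(\theta)|\ge(c_1k\eta/2)^{1/2}\beta^{(q-1)/2}\ge\beta^{q/2}.
\end{equation}
This gives (W2) with $\lambda_0=\frac13\ln\beta$.

Now take an orbit segment of length $l$ outside $C_d$.
Split it into single steps outside $U$, where $|f'|\ge\beta$, and blocks of the kind in Eq.~\eqref{eq:recover}.
Only the last block can be incomplete, and it is complete if $f^l\theta\in C_d$.
In that case $|(f^l)'|\ge\beta^{l/2}$.
An incomplete block begins with a slope of modulus at least $c_1kd\asymp1$ and continues with slopes $-\beta$.
In every case, then, $|(f^l)'|\ge c_2\beta^{l/2}$ with a constant $c_2>0$.
This proves (W1).

\emph{Condition (W3).}
Each critical value moves with velocity $1$.
Its orbit lies in the stagnant arc, where raising $\omega$ by $t$ and moving every point by $t/(1+\beta)$ gives another orbit.
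The point that keeps the itinerary therefore has velocity $1/R\ne1$.

\emph{Condition (W4).}
In the divergent three-box models $\partial\hat f_\omega/\partial H_3=-W_3/(W_1a_1)\neq0$.
In the other cases it suffices that $\Theta_w=\partial\Theta/\partial w_2$ be nonzero at both critical points.
Drop the index 2.
Along $\gamma$ the gradient of $\Theta$ satisfies the adjoint equation and its normalization,
\begin{equation}
\dot\Theta_w=\Theta_H\,\partial_wQ-\Theta_w\,\partial_w\dot w,\qquad
\Theta_H\dot H+\Theta_w\dot w=1 .
\end{equation}
The set where $\dot H>0$ is a single arc, and it contains both critical points.
On this arc, eliminating $\Theta_H$ gives $\dot\Theta_w=\partial_wQ/\dot H+A(t)\Theta_w$ with $A$ continuous.
Thus $\Theta_w\exp(-\int A\,dt)$ is nondecreasing, and it increases strictly where $Q>0$.
So the arc contains at most one zero of $\Theta_w$ with $Q>0$.
That point does not depend on $a_1$, and by Eq.~\eqref{eq:slope} it is critical for only one $R$.
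This proves (a).

For (b), a further result of Wang and Young applies \cite{wy02,wy03} (see also Sec.~3.2 of Ref.~\cite{wangott}).
If $\Phi$ is $C^3$ with nondegenerate critical points and $K$ is large, then $\theta+\omega+K\Phi(\theta)$ satisfies the one-dimensional hypotheses of the rank one criterion.
Take $\Phi=-Y\circ\gamma$ and $K=1/a_1$.
Condition (W4) holds for small $a_1$, because $d\Theta$ is bounded and independent of $a_1$, while $dY$ is a nonzero constant. \qed

\section{Thresholds and chaotic transients}

The same map shows how chaos is lost when the reservoir accumulates faster.
An \emph{$N$-horseshoe} is a hyperbolic invariant set on which $\cF_\omega$ is conjugate to the full shift on $N$ symbols.
It has topological entropy $\ln N$ per reservoir surge and persists under small changes of all parameters.

\begin{theorem}\label{thm:thresholds}
Consider any of the models of Theorem~\ref{thm:srb} with the sawtooth host.
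Fix $R\notin\{1,2\}$ and take $\kappa_2$ sufficiently large.
In the reservoir regime:

(a) If $R<1$, then for every $\omega$ all orbits from $M$ approach an invariant two-torus, and $\cF_\omega$ has zero topological entropy.

(b) If $1<R<2$, then for every $\omega$ there is a stable periodic orbit through $M$.
For an open interval of $\omega$ it coexists with a $2$-horseshoe.

(c) If $R>2$, then for every $\omega$ and every integer $N$ with $2\le N<R$ there is an $N$-horseshoe.
\end{theorem}

\begin{proof}
Write $\cF_\omega(\theta,y)=(\theta',y')$.
By Proposition~\ref{prop:map}, attention can be restricted to a thin tube around $y=0$ that contains the image of $M$.
There $\partial_\theta\theta'$ is as close to $f_\omega'$ as desired, $|\partial_y\theta'|\le K_1$ for a fixed $K_1$, and $\|Dy'\|\le\varepsilon$.

If $R<1$, then $f_\omega'\ge1-R>0$.
Graphs $y=y(\theta)$ with a small Lipschitz constant are mapped to such graphs, and vertical distances to them shrink by a factor $O(\varepsilon)$.
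This is the annulus principle \cite{shilnikov}, and it gives an invariant circle that attracts $M$.
On it $\cF_\omega$ is a homeomorphism, which has zero entropy.
This proves (a).

If $1<R<2$, then $f_\omega(\theta)-\theta$ has slope $-R$ on the stagnant arc, whose length is $P-o(1)$ as $\kappa_2\to\infty$.
It therefore passes through a multiple of $P$ in the interior of the arc.
This gives a fixed point with multiplier $1-R\in(-1,0)$.
It persists as a stable fixed point of $\cF_\omega$, uniformly in $\omega$ by compactness.

For the horseshoes let $R>1$ and $J=\{f_\omega'\ge2\}$.
By Lemma~\ref{lem:surge}, $J$ is a single arc of length $o(1)$.
The integral of $f_\omega'$ over the circle is $P$.
The stagnant arc contributes $(1-R)P+o(1)$, and the part of the surge outside $J$ contributes $o(1)$.
The lift of $f_\omega(J)$ thus has length $RP+o(1)$.
If $N<R$, its interior contains $N$ translates of $J$ by multiples of $P$, whatever $\omega$ is.
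If $R>1$, it contains two such translates for an open interval of $\omega$.

Take the corresponding disjoint subarcs of $J$, slightly enlarged, and thicken them across the tube.
The map $\cF_\omega$ stretches each resulting block across all of them.
For small $\varepsilon$, the cones $|dy|\le|d\theta|/(4K_1)$ are mapped into themselves and expanded.
Any vector whose image lies outside these cones is contracted by a factor $O(\varepsilon)$.
These are the Conley--Moser conditions \cite{wiggins}, which give the horseshoes in (b) and (c).
\end{proof}

Both thresholds are therefore sharp in this regime.
Horseshoes occur above $R=1$ and not below it.
Property (S2) occurs above $R=2$, and it fails for $1<R<2$ because of the stable orbit.
In this intermediate range, orbits starting near the horseshoe follow it for arbitrarily long times although a periodic attractor is present, which is the usual source of chaotic transients.

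The CC model also has horseshoes when its tributaries are equally wide.
If B1 and B3 are identical, the states in which they agree form an invariant subspace.
The equations there are those of two boxes with $Y=H_2/2$.
The proofs apply unchanged within that subspace, with $R=a_2/(2a_1)$.

\section{Conclusions}

Chaotic variability has been proved for coupled R13 ice streams, in the original formulation and in the volume-conserving one.
It requires neither a third box nor a branching flow, and it occurs in the convergent model, where simulations had not found it.
The return map is $C^3$, so its folds are smooth and do not come from border collisions.
The cause is the dependence of the reservoir's drawdown on the thickness of the terminus.
Whenever the reservoir surges while the terminus is stagnant, an error in the terminus phase is multiplied by approximately $1-R$.

The results have limits.
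The required sizes of $n$, $\Lambda$ and $\kappa_2$ have not been estimated, and they are not claimed to lie in the range of real ice sheets.
The strange attractors are obtained for parameter sets of positive measure, whereas the horseshoes exist on open sets.
In the convergent three-box model, the attractors constructed explicitly have a narrow second tributary.
It would be useful to learn how far the thresholds $R=1$ and $R=2$ remain a guide at realistic aspect ratios, and whether the same mechanism acts in spatially resolved ice sheet models.

\appendix

\section{Proof of Lemma~\ref{lem:surge}}
\label{app:surge}

Divide the field \eqref{eq:fast} by $1+Q$, which does not change its orbits.
The result is
\begin{equation}\label{eq:rescaled}
G+\lambda(F-G)+\chi b,\qquad \lambda=\frac1{1+Q},\qquad \chi=\frac{\epsilon\psi(Q)}{1+Q}.
\end{equation}
The coefficients $\lambda\in[0,1]$ and $\chi\in[0,\epsilon]$ depend on $z$ alone.
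Cut the limiting orbit near both ends, at a small level $z=z_0$.

On the two end pieces $Fz$ and $Gz$ have the same sign.
The derivative of $z$ along \eqref{eq:rescaled} is therefore bounded away from zero, uniformly in $\lambda$ and small $\epsilon$.
Use coordinates $(\tilde x,z)$ and take $z$ as the independent variable:
\begin{equation}
d\tilde x/dz=\Phi_0(\tilde x,z)+\Phi_1(\tilde x,z).
\end{equation}
Here $\Phi_0$ is the smooth field that comes from $G$, and $\|\Phi_1(\cdot,z)\|_{C^{2,1}}=O(\lambda(z)+\epsilon)$.
No derivative falls on $\lambda$ or $\chi$, because this norm involves only $\tilde x$.
Moreover,
\begin{equation}\label{eq:layer}
\int_0^{z_0}\lambda\,dz\le\int_0^\infty\frac{dz}{1+\kappa z^3}=O(\kappa^{-1/3}).
\end{equation}
Apply Gronwall's inequality to the equation and its first three variational equations, mollifying $\Phi_1$ in $\tilde x$ and then passing to the limit.
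The transit maps of the end pieces differ from those of $G$ by $O(\kappa^{-1/3}+\epsilon)$ in $C^{2,1}$.

Near the middle piece $z$ is bounded away from zero, so $Q\asymp\kappa$.
There $\lambda$ and $\chi$ are smooth for large $\kappa$ and tend to zero with all their derivatives.
The field \eqref{eq:rescaled} tends to $G$ in $C^{2,1}$, and the transit map converges likewise.
Composing the three maps proves the convergence in (i).

In the original time, $|\dot z|\asymp1+Q$ on the end pieces.
By Eq.~\eqref{eq:layer} they take time $O(\kappa^{-1/3})$, while the middle piece takes $O(1/\kappa)$.
Statement (ii) follows from $\dot Q=3\kappa^{1/3}Q^{2/3}\dot z$. \qed

\section{Smoothness of the return maps}
\label{app:smooth}

The rank one criterion needs three derivatives, which the vector field does not have.
The cubic sliding law is nevertheless enough for the return maps to have them.

\begin{lemma}\label{lem:C3}
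Let a vector field be a smooth field plus finitely many terms $(z_j)_+^3G_j$, with $z_j$ and $G_j$ smooth.
Suppose each orbit segment in an open family spends zero time on the sets $z_j=0$.
Then the flow on this family is $C^3$ in time, initial state and parameters.
\end{lemma}

\begin{proof}
Treat the parameters as state variables.
The field is $C^{2,1}$, so the flow is $C^2$.
The solution and its first two derivatives with respect to the initial state solve a system whose right side is locally Lipschitz, and is $C^1$ away from the sets $z_j=0$.
Their difference quotients solve linear equations with bounded coefficients, and these coefficients converge at almost every time.
Dominated convergence and Gronwall's inequality show that the third derivative exists.
The same argument, applied to the limiting linear equation, shows that it is continuous.
Derivatives involving time follow from the differential equation.
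\end{proof}

\emph{The host.}
Lemma~\ref{lem:C3} applies near a regular cycle.
Let $\Pi$ and $\tau$ be the return map and return time on a small section through $\gamma(0)$.
They are $C^3$, and $\|D\Pi\|<1$ in an adapted norm.
By the chain rule, $\Pi^l$ tends to the constant $\gamma(0)$ exponentially fast in $C^3$.
Hence $\Theta_n=\sum_{l<n}(P-\tau\circ\Pi^l)$ converges in $C^3$ to a function $\Theta$.
On the section $\varphi_{nP+t}(Z)=\varphi_{t+\Theta_n(Z)}(\Pi^nZ)$, which gives Eq.~\eqref{eq:phase}.
Other points near $\gamma$ are first carried to the section by the flow.

\emph{The coupled system.}
The remaining kinks of the field lie on $w_1=0$ and, in the KAD model, on $Q_1=a_1$.
These surfaces are crossed transversally and in a fixed order, by Steps 2 and 3 of Proposition~\ref{prop:map} and by Lemma~\ref{lem:surge}(ii).
Thus $\cF_\omega$ is a composition of transit maps of fields of the type in Lemma~\ref{lem:C3}.
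It remains to show that orbits meet each yield surface only at isolated times.
For the reservoir, and for the host while the reservoir is stagnant, this follows from transversality.

During a reservoir surge, a host box has
\begin{equation}
\dot\sigma_j=V\sigma_j+\Lambda^{-1}\psi(Q_1)\,b\sigma_j .
\end{equation}
On the part of $\sigma_j=0$ near $\gamma$, both $V\sigma_j$ and $b\sigma_j$ are bounded and bounded away from zero.
For the first this is the regularity of the cycle.
For the second, $b\sigma_j$ is a nonzero constant multiple of $1/D_j$.
A zero of $\sigma_j$ with $\dot\sigma_j=0$ therefore requires $Q_1\asymp\Lambda$.
Since $\kappa_1\asymp\Lambda^4$, this can occur only in a layer, where Lemma~\ref{lem:surge}(ii) gives $\Lambda^{-1}|\dot Q_1|\asymp\Lambda^2$.
At such a time $\dot Z=O(1)$, so all other terms in $\ddot\sigma_j$ are bounded.
Hence $\ddot\sigma_j\ne0$ for large $\Lambda$, and the zero is isolated.
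Lemma~\ref{lem:C3} now shows that $\cF_\omega$ is $C^3$.

\end{document}
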